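\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill\rule{.5em}{1em}\medskip}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{Entropy stability and rigidity of shrinking gradient Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a complete shrinking gradient Ricci soliton with constant scalar
curvature is either rigid or unstable for Perelman's entropy. This confirms Cao's
rigidity conjecture for entropy stable solitons in every dimension.

The proof rests on a Ricci flow counterpart of a theorem of Colding and Minicozzi:
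if a complete shrinking soliton does not split off a line and is linearly unstable,
then a small compactly supported change of the metric strictly increases its
entropy. We assume nothing about its curvature or its ends. We also show that,
when such a soliton arises as a blow-up of a closed Ricci flow, a small local
perturbation raises the pointed entropy above that of the soliton throughout a
parabolic neighborhood of the singularity.
\end{abstract}

\section{Introduction}

In this paper a {\it shrinker} is a complete connected Riemannian manifold
$(M^n,g)$ with a smooth function $f$ such that
\begin{equation}\label{grs}
\Ric+\nabla^2 f=g .
\end{equation}
Shrinkers model finite time singularities of the Ricci flow. Following Petersen
and Wylie \cite{PW}, a shrinker is called {\it rigid} if it is a quotient of
$N\times\mathbb R^k$, where $N$ is Einstein and $f=|x|^2/2$ modulo a constant.

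Much of the classification theory asks which conditions force rigidity.
Fern\'andez-L\'opez and Garc\'ia-R\'io \cite{FG} and Munteanu and Sesum \cite{MS}
showed that harmonic Weyl curvature does. Kim \cite{Ki} classified gradient
solitons with harmonic Weyl curvature locally, and treated the complete steady and
expanding ones; see also \cite{Li}.

A rigid shrinker has constant scalar curvature $R$. H.-D. Cao conjectured that
this single scalar condition already implies rigidity; see \cite{CZ2}. The
conjecture holds for radially flat shrinkers \cite{PW}, in dimension four
\cite{FG2,CZ2}, in dimension five \cite{Ho2}, for K\"ahler shrinkers
\cite{Ho1,LOWZ}, and when the minimum set of $f$ is totally geodesic \cite{LLO}.

Here we study the conjecture for the shrinkers which survive perturbation, in the
spirit of Colding and Minicozzi's work on mean curvature flow \cite{CM}.
Let $\nu$ denote Perelman's entropy, recalled in Section 2. Every shrinker is an
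isometric product $(M_0,g_0)\times\mathbb R^k$, where $M_0$ is a point or a
shrinker which does not split off a line. We call $M$ {\it entropy stable} if
$\nu(g_0+sh)\le\nu(g_0)$ for each compactly supported symmetric $2$-tensor $h$ on
$M_0$ and all sufficiently small $|s|$. Our first result is the following.

\begin{theorem}\label{rigid}
Let $(M^n,g,f)$ be a shrinker with constant scalar curvature. Then one of the
following holds.

\smallskip
{\rm (i)} $M$ is rigid.

\smallskip
{\rm (ii)} There are a compactly supported symmetric $2$-tensor $h$ on $M_0$ and
a number $c>0$ such that $\nu(g_0+sh)\ge\nu(g_0)+cs^2$ for all small $|s|$.

\smallskip
\noindent In particular, an entropy stable shrinker with constant scalar
curvature is rigid.
\end{theorem}

We do not exclude case (ii), so Cao's conjecture without a stability hypothesis
is not settled here.

To reach (ii) one has to bound $\nu$ from below on a noncompact manifold of which
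almost nothing is known. Our second result does this for all shrinkers.
Normalize $f$ so that $dm=e^{-f}dV$ is a probability measure, and set
$$
\Delta_f=\Delta-\nabla_{\nabla f},\qquad \dv_fh=\dv h-h(\nabla f,\cdot),
$$
$$
Lh=\Delta_fh+2\Rm(h),\qquad Q(h)=\int\langle Lh,h\rangle\,dm ,
$$
where the curvature acts on symmetric tensors with $\Rm(g)=\Ric$. We call $M$
{\it linearly unstable} if there is a smooth nonzero $h\in L^2(dm)$ with
$$
Lh=\mu h,\quad \mu>0,\qquad \dv_fh=0,\qquad \int\tr h\,dm=0 .
$$
When $M$ is compact, this is the notion of Cao, Hamilton and Ilmanen \cite{CHI},
and the second variation of $\nu$ is known \cite{CHI,CZhu}; see \cite{Kr} for its
dynamical consequences.

\begin{theorem}\label{second}
Let $(M^n,g,f)$ be a shrinker which does not split off a line. There is a constant
$C_0$ such that every compactly supported symmetric $2$-tensor $h$ satisfies
\begin{equation}\label{main}
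\liminf_{s\to0}\frac{\nu(g+sh)-\nu(g)}{s^2}\ \ge\ \frac18Q(h)
-C_0\Big\{\int|\dv_fh|^2dm+\Big(\int\tr h\,dm\Big)^2\Big\}.
\end{equation}
If the expression in braces vanishes, then the limit exists and equals
$\frac18Q(h)$. If $M$ is linearly unstable, then it is not entropy stable.
\end{theorem}

The hypothesis on lines is necessary. If $M$ splits off a line, any compactly
supported test function can be translated away from the support of $h$, so
$\nu(g+h)\le\nu(g)$ for all such $h$. The last assertion of Theorem \ref{second}
is the analogue of \cite[Theorem 0.15]{CM}.

The entropy gain can be transplanted to a closed Ricci flow. In the next
statement $\W$ is Perelman's functional (\ref{W}).

\begin{theorem}\label{closed}
Let $\bar g(t)$, $0\le t<T<\infty$, be a Ricci flow on a closed manifold $X$.
Suppose that $t_i\to T$, $\lambda_i\to\infty$, and that
$(X,\lambda_i\bar g(t_i),x_i)$ converges smoothly, by means of embeddings
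$\Phi_i$, to a shrinker $(M,g,p)$ which does not split off a line and is not
entropy stable. Then there are arbitrarily small compactly supported tensors $h$
on $M$ for which the following holds with some $\varepsilon=\varepsilon(h)>0$.

Let $g_i(t)$ be the Ricci flow on $X$ starting from
$g_i=\lambda_i\bar g(t_i)+\Phi_{i*}h$. Given $A>0$, let $i$ be sufficiently large.
If $(x,t)$ is a point of this flow with $0<t\le A$ whose conjugate heat kernel
$u_s$, $0\le s<t$, satisfies $\int d_{g_i}(x_i,\cdot)^2u_0\,dV_{g_i}\le A$, then
$$
\W\big(g_i(s),u_s,2(t-s)\big)\ge\nu(g)+\varepsilon\qquad\text{for all }0\le s<t .
$$
\end{theorem}

The condition on $(x,t)$ describes a parabolic neighborhood of $(x_i,0)$ in the
sense of Bamler \cite{Ba}. Thus the pointed entropy of the perturbed flow stays
above the entropy of $M$ at every point of this neighborhood and at every smaller
scale. By Theorems \ref{rigid} and \ref{second}, this applies to all shrinkers
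without a line factor that are linearly unstable, or that have constant scalar
curvature and are not rigid.

\medskip
The main difficulty in Theorem \ref{second} is that almost minimizers of $\W$ may
escape to infinity. We run them under the weighted heat flow, which eventually
returns their mass to a compact set. If the mass returns gradually, it divides
into two parts at some time, and this costs a definite amount of entropy. If it
returns at once, it produces a nonconstant function with parallel Hessian
$bg$, and hence a line. We then obtain a local energy estimate whose constant is
independent of the compact set considered.

The flow identity we use is Perelman's monotonicity formula \cite{P} in the form
of the Bakry--\'Emery method \cite{BGL}. That the soliton potential minimizes
$\W$ is due to Carrillo and Ni \cite{CN} and Li and Wang \cite{LW}. The relation
between equality cases and splitting appears in \cite{CZ1,OT}, and the division
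of mass is the dichotomy of Lions' concentration-compactness method.

For Theorem \ref{rigid} we observe that, when $R$ is constant, $f\Ric$ is a null
direction of $Q$ after $f$ is normalized to have mean zero. It lies in the kernel
of $L$ only if $\nabla_{\nabla f}\Ric=0$, and this equation implies rigidity.

\medskip
Section 2 collects the facts we need. In Section 3 we follow $\W$ along the
weighted heat flow, and in Section 4 we describe its almost minimizers.
Theorems \ref{second}, \ref{rigid} and \ref{closed} are proved in Sections 5, 6
and 7, respectively.

\section{Preliminaries}

On a shrinker $R\ge0$ \cite{Ch}, and $R>0$ unless $M=\mathbb R^n$ \cite{PRS}.
The potential $f$ is proper and grows quadratically, and the volume grows at most
polynomially \cite{CZhou}. So all powers of $f$ are integrable for $dm$.
Set $F=f-\int f\,dm$. The standard soliton identities \cite{PW} read
\begin{equation}\label{id1}
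\Delta_fF=-2F,\qquad R+|\nabla F|^2=2F+n,
\end{equation}
\begin{equation}\label{id2}
\nabla R=2\Ric(\nabla f),\qquad L\Ric=2\Ric,\qquad \Delta_fR=2R-2|\Ric|^2 .
\end{equation}
In particular $F\ge-n/2$ and $|\nabla F|^2\le2F+n$.

Fix a smooth nonincreasing function $\chi$ which equals $1$ on
$(-\infty,\frac12]$, is positive on $(-\infty,1)$, is convex on $[\frac34,1]$, and
vanishes on $[1,\infty)$. For $\ell\ge n$ put $\eta_\ell=\chi(F/\ell)$. Then
$$
\Delta_f\eta_\ell=-2\chi'F/\ell+\chi''|\nabla F|^2/\ell^2 .
$$
The first term is nonnegative, and $\chi''\ge-C\chi$. Hence, with $C_1$
independent of $\ell$,
\begin{equation}\label{cut}
|\nabla\eta_\ell|^2\le C_1/\ell,\quad |\Delta_f\eta_\ell|\le C_1,\quad
\Delta_f\eta_\ell\ge-C_1\eta_\ell,\quad
\langle\nabla F,\nabla\eta_\ell\rangle\le0 .
\end{equation}
Each compact set lies in $\{\eta_\ell=1\}$ for large $\ell$. These cutoffs
justify the integrations by parts below.

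\begin{lemma}\label{split}
If $M$ does not split off a line and $\nabla^2\xi=bg$ for a function $\xi$ and a
constant $b$, then $\xi$ is constant and $b=0$.
\end{lemma}

\begin{proof}
If $b\ne0$, then $M=\mathbb R^n$ by Tashiro's theorem \cite{Ta}. If $b=0$ and
$\xi$ is not constant, the flow of the parallel field $\nabla\xi$ splits off a
line.
\end{proof}

For a metric $g$, a probability density $u$ and $\sigma>0$, Perelman's functional
at scale $\tau=\sigma/2$ is
\begin{equation}\label{W}
\W(g,u,\sigma)=\int\Big[\frac\sigma2\Big(\frac{|\nabla u|^2}{u}+Ru\Big)
-u\log u\Big]dV-\frac n2\log(2\pi\sigma)-n .
\end{equation}
Here $|\nabla u|^2/u$ means $4|\nabla\sqrt u|^2$. The entropy $\nu(g)$ is the
infimum of $\W$ over all $\sigma>0$ and all $u=w^2$ with $w\in C_c^\infty$.

\begin{lemma}\label{loc}
Let $\alpha_1,\alpha_2$ be Lipschitz functions with $\alpha_1^2+\alpha_2^2=1$.
Set $a_k=\int\alpha_k^2u\,dV$ and $u^{(k)}=\alpha_k^2u/a_k$, and assume $a_k>0$.
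Then
\begin{align*}
\W(g,u,\sigma)={}&\sum_ka_k\big(\W(g,u^{(k)},\sigma)-\log a_k\big)\\
&-\sum_k\int\big(2\sigma|\nabla\alpha_k|^2-\alpha_k^2\log\alpha_k^2\big)u\,dV .
\end{align*}
\end{lemma}

\begin{proof}
With $w=\sqrt u$, insert in (\ref{W}) the identities
$\sum|\nabla(\alpha_kw)|^2=|\nabla w|^2+u\sum|\nabla\alpha_k|^2$ and
$\sum\alpha_k^2u\log(\alpha_k^2u)=u\log u+u\sum\alpha_k^2\log\alpha_k^2$.
\end{proof}

Let $\tilde g$ be a metric on the shrinker $M$ which equals $g$ outside a compact
set. Define $\tilde f$ by $e^{-\tilde f}dV_{\tilde g}=dm$, and write
$u\,dV_{\tilde g}=\rho\,dm$. We allow all probability densities $\rho=w^2$ with
$w$ bounded and Lipschitz. Let $\mathcal A$ be the subclass of smooth positive
$\rho$ which are constant outside a compact set. Cutting off with $\eta_\ell$,
smoothing, adding a small constant to $\rho$ and renormalizing show that the
infimum of $\W$ over either class is $\nu(\tilde g)$. Integration by parts gives
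\begin{equation}\label{Wrho}
\W(\tilde g,u,\sigma)=\frac\sigma2I_{\tilde g}(\rho)-\Ent(\rho)
+\int\Big(\frac\sigma2\tilde S+\tilde f\Big)\rho\,dm
-\frac n2\log(2\pi\sigma)-n,
\end{equation}
where
$$
I_{\tilde g}(\rho)=\int\frac{|\nabla\rho|^2_{\tilde g}}{\rho}\,dm,\qquad
\Ent(\rho)=\int\rho\log\rho\,dm,
$$
and $\tilde S=\tilde R+2\tilde\Delta\tilde f-|\nabla\tilde f|^2_{\tilde g}$.
From now on we write $\W(\tilde g,\rho,\sigma)$ for this quantity.

For $\tilde g=g$ we have $S=n-2F$ by (\ref{grs}) and (\ref{id1}). So
$\W(g,\rho,\sigma)=\nu_0+D(\rho,\sigma)$, where $\nu_0=\W(g,1,1)$ and
\begin{equation}\label{D}
D(\rho,\sigma)=\frac\sigma2I(\rho)-\Ent(\rho)+(1-\sigma)\int F\rho\,dm
+\frac n2(\sigma-1-\log\sigma).
\end{equation}

\section{Perelman's functional along the weighted heat flow}

For $\rho\in\mathcal A$ and $\sigma>0$ define
$$
\rho_t=e^{t\Delta_f}\rho,\qquad \psi_t=\log\rho_t,\qquad
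\sigma_t=1+(\sigma-1)e^{-2t},\qquad \beta_t=1-\frac1{\sigma_t}.
$$
Since $\Ric+\nabla^2f=g$ and $g$ is complete, the Bakry--\'Emery theory
\cite[Chapters 3 and 4]{BGL} gives the following facts. The function $\rho_t$ is
a probability density with $\inf\rho\le\rho_t\le\sup\rho$ and
$|\nabla\rho_t|\le e^{-t}\sup|\nabla\rho|$. The function $\Delta_f\rho_t$ is
bounded, and $\rho_t\to1$ in $L^2(dm)$ as $t\to\infty$. Bochner's formula gives
\begin{equation}\label{boch}
(\partial_t-\Delta_f)\big(\rho_t|\nabla\psi_t|^2\big)
=-2\rho_t\big(|\nabla^2\psi_t|^2+|\nabla\psi_t|^2\big).
\end{equation}

\begin{lemma}\label{diss}
For every $t_0\ge0$,
\begin{equation}\label{dis}
D(\rho_{t_0},\sigma_{t_0})=\int_{t_0}^\infty\sigma_t
\int|\nabla^2\psi_t-\beta_tg|^2\rho_t\,dm\,dt .
\end{equation}
In particular $D\ge0$, $\nu(g)=\nu_0$, and $D(\rho_t,\sigma_t)$ is nonincreasing.
\end{lemma}

\begin{proof}
Put $J=\int|\nabla^2\psi_t|^2\rho_t\,dm$ and $Z=\int F\rho_t\,dm$. Multiply
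(\ref{boch}) by $\eta_\ell$, integrate in space and time, and let
$\ell\to\infty$. The term containing $\Delta_f\eta_\ell$ tends to zero, because
$\rho_t|\nabla\psi_t|^2$ is bounded. By monotone convergence $J$ is locally
integrable in $t$, and $I'=-2I-2J$ almost everywhere. In the same way $\Ent'=-I$
and $Z'=-2Z$. As $\sigma_t'=-2(\sigma_t-1)$, we get from (\ref{D})
$$
D'=-\sigma_tJ+2(\sigma_t-1)(2Z-I)-\frac{n(\sigma_t-1)^2}{\sigma_t}.
$$
We also have
$\rho_t\Delta\psi_t=\Delta_f\rho_t-\rho_t|\nabla\psi_t|^2
+\langle\nabla F,\nabla\rho_t\rangle$, so that
$\int\rho_t\Delta\psi_t\,dm=2Z-I$. Therefore
$D'=-\sigma_t\int|\nabla^2\psi_t-\beta_tg|^2\rho_t\,dm$.
Finally $I$, $\Ent$, $Z$ and $\sigma_t-1$ all tend to zero as $t\to\infty$, so
$D(\rho_t,\sigma_t)\to0$.
\end{proof}

\section{Almost minimizers on a shrinker without a line factor}

In this section $M$ does not split off a line. We first show that the integrand
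in (\ref{dis}) controls the gradient, uniformly on large sublevel sets of $F$.

\begin{lemma}\label{korn}
There are $\ell_0$ and $C_2$ such that, for all $\ell\ge\ell_0$, all smooth
functions $\xi$ and all $b\in\mathbb R$,
$$
b^2+\int\eta_\ell|\nabla\xi|^2dm\le C_2\int\eta_\ell|\nabla^2\xi-bg|^2dm .
$$
\end{lemma}

\begin{proof}
By (\ref{id1}) and (\ref{cut}),
\begin{align*}
2\int F\eta_\ell|\nabla\xi|^2dm
&=\int\big\langle\nabla F,\nabla(\eta_\ell|\nabla\xi|^2)\big\rangle dm\\
&\le\int\eta_\ell\Big(\frac12|\nabla F|^2|\nabla\xi|^2+2|\nabla^2\xi|^2\Big)dm .
\end{align*}
Since $|\nabla F|^2\le2F+n$, this yields
\begin{equation}\label{tight}
\int\eta_\ell\Big(F+\frac n2\Big)|\nabla\xi|^2dm
\le\int\eta_\ell\big(n|\nabla\xi|^2+2|\nabla^2\xi|^2\big)dm .
\end{equation}

If the lemma fails, there are $\ell_j\to\infty$, $\xi_j$ and $b_j$ with
$$
b_j^2+\int\eta_{\ell_j}|\nabla\xi_j|^2dm=1,\qquad
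\int\eta_{\ell_j}|\nabla^2\xi_j-b_jg|^2dm\to0 .
$$
Subtract constants from the $\xi_j$ and apply Rellich's theorem. Along a
subsequence $b_j\to b$ and $\xi_j\to\xi$ in $H^1_{\rm loc}$, with
$\nabla^2\xi=bg$. The right side of (\ref{tight}) is bounded for this sequence,
and $F+n/2$ is nonnegative and proper. So no part of
$\int\eta_{\ell_j}|\nabla\xi_j|^2dm$ is lost at infinity, and
$b^2+\int|\nabla\xi|^2dm=1$. This contradicts Lemma \ref{split}.
\end{proof}

For the rest of the section let $\rho^j\in\mathcal A$ and $\sigma^j>0$ satisfy
$$
D_j:=D(\rho^j,\sigma^j)\to0 .
$$

\begin{lemma}\label{limit}
Let $t_j\ge1$ be arbitrary. Along a subsequence, $\rho^j_{t_j}$ converges locally
uniformly to a constant $\kappa$, which is $0$ or $1$. If $\kappa=1$, then
$\sigma^j_{t_j}\to1$.
\end{lemma}

\begin{proof}
The functions $\rho^j_{t_j+t}$ are positive solutions of the weighted heat
equation with mass one. By interior parabolic estimates, a subsequence converges
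smoothly on compact subsets of $M\times(-\frac12,\infty)$ to a solution $v\ge0$.
If $v(\cdot,0)\equiv0$ we are done. Otherwise $v>0$ on $M\times[0,\infty)$ by the
strong maximum principle.

Since $t_j\ge1$, we have $\sigma^j_{t_j+t}\ge1-e^{-2}$ for $t\ge0$. We may assume
$\sigma^j_{t_j}\to\sigma^\infty\in(0,\infty]$. Then $\beta^j_{t_j+t}$ converges to
a continuous function $\beta(t)$ with $\beta(0)=1-1/\sigma^\infty$. From
(\ref{dis}) and $D_j\to0$ we obtain $\nabla^2\log v=\beta(t)g$ for $t\ge0$.
By Lemma \ref{split}, $\sigma^\infty=1$ and $v(\cdot,0)$ is a constant $\kappa>0$.
Fatou's lemma gives $\kappa\le1$.

Suppose that $\kappa<1$. Apply Lemma \ref{loc} to $\rho^j_{t_j}dm$ and
$\sigma^j_{t_j}$, with $\alpha_1=\sin(\frac\pi2\eta_\ell)$ and
$\alpha_2=\cos(\frac\pi2\eta_\ell)$. Both pieces have $\W\ge\nu_0$, so
$$
D_j\ge D(\rho^j_{t_j},\sigma^j_{t_j})\ge-a_1\log a_1-a_2\log a_2
-C\int_{\{\ell/2\le F\le\ell\}}\rho^j_{t_j}\,dm,
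$$
with $C$ independent of $j$ and $\ell$. Let $j\to\infty$ and then
$\ell\to\infty$. Then $a_1\to\kappa$, $a_2\to1-\kappa$, and the last integral
tends to zero. Hence $0\ge-\kappa\log\kappa-(1-\kappa)\log(1-\kappa)$, which is
false.
\end{proof}

\begin{lemma}\label{noescape}
We have $\sigma^j\to1$, and $\rho^j_1\to1$ in $L^1(dm)$.
\end{lemma}

\begin{proof}
Fix a ball $B$, and let $\theta_j(t)$ be the average of $\rho^j_t$ over $B$ with
respect to $dm$. It is continuous in $t$ and tends to $1$ as $t\to\infty$.
Suppose that $\theta_j(1)\to0$ along a subsequence. Then there are $t_j>1$ with
$\theta_j(t_j)=\frac12$, contrary to Lemma \ref{limit}.

So Lemma \ref{limit}, applied with $t_j=1$, gives $\kappa=1$ for every convergent
subsequence. Thus $\sigma^j_1\to1$, which means $\sigma^j\to1$, and
$\rho^j_1\to1$ locally uniformly. As $\rho^j_1$ and $1$ both have mass one, the
convergence holds in $L^1(dm)$.
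\end{proof}

We can now describe the almost minimizers themselves. It is important below that
the constant does not depend on $K$.

\begin{prop}\label{stab}
There is a constant $C_0=C_0(M,g)$ with the following property. If
$\rho^j\in\mathcal A$ and $D_j=D(\rho^j,\sigma^j)\to0$, then $\sigma^j\to1$ and
$\rho^j\to1$ in $L^1(dm)$. Moreover, for each compact set $K$ and all sufficiently
large $j$,
\begin{equation}\label{energy}
(\sigma^j-1)^2+\int_K\frac{|\nabla\rho^j|^2}{\rho^j}\,dm\le C_0D_j .
\end{equation}
\end{prop}

\begin{proof}
Choose $\ell\ge\ell_0$ so that $\eta:=\eta_\ell$ equals $1$ on $K$. We drop the
index $j$. The constants $C$ below depend only on $n$, $C_1$ and $C_2$.

For $t\ge1$ we have $\|\rho_t-1\|_{L^1}\le\|\rho_1-1\|_{L^1}$. By Lemma
\ref{noescape} and interior estimates, for large $j$ we have
$|\sigma-1|\le\frac12$, and $\frac12\le\rho_t\le2$ on the support of $\eta$ for
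$2\le t\le3$. By (\ref{dis}) there is $t_0\in[2,3]$ with
$$
\int\eta\,|\nabla^2\psi_{t_0}-\beta_{t_0}g|^2dm\le4D .
$$
Put $y(t)=\int\eta|\nabla\psi_t|^2\rho_t\,dm$. Lemma \ref{korn} gives
$\beta_{t_0}^2+y(t_0)\le CD$. On $[0,3]$ the ratio of $|\beta_t|$ to $|\sigma-1|$
lies between two positive absolute constants. So $(\sigma-1)^2\le CD$, and
$\beta_t^2\le CD$ on $[0,3]$.

By (\ref{boch}) and the inequality $\Delta_f\eta\ge-C_1\eta$,
$$
y'\ge-(C_1+2)y-4\int|\nabla^2\psi_t-\beta_tg|^2\rho_t\,dm-4n\beta_t^2 .
$$
Integrating backwards from $t_0$ and using (\ref{dis}), we get
\begin{equation}\label{y}
y(t)\le CD\qquad\text{for }0\le t\le2 .
\end{equation}
The case $t=0$ proves (\ref{energy}).

It remains to show that $\rho^j\to1$. By (\ref{energy}),
$\nabla\sqrt{\rho^j}\to0$ in $L^2_{\rm loc}$. Hence each subsequence of $\rho^j$
has a further subsequence which converges in $L^1_{\rm loc}$ to a constant.
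For $\zeta\in C^\infty_c$, take $K$ to be its support. Then (\ref{y}) gives
$$
\Big|\int\zeta(\rho^j-\rho^j_1)\,dm\Big|
=\Big|\int_0^1\!\!\int\langle\nabla\zeta,\nabla\rho^j_t\rangle\,dm\,dt\Big|
\le\sup|\nabla\zeta|\,(CD_j)^{1/2}\to0 .
$$
So the constant is $1$, by Lemma \ref{noescape}. Since the masses agree,
$\rho^j\to1$ in $L^1(dm)$.
\end{proof}

\section{The second variation of the entropy}

Let $h$ be supported in a compact set $K$, and put $g_s=g+sh$. Let $f_s$ and
$S_s$ be the functions $\tilde f$ and $\tilde S$ of (\ref{Wrho}) for
$\tilde g=g_s$. They agree with $f$ and $S$ outside $K$.

\begin{lemma}\label{taylor}
There are smooth functions $S_2$ and $f_2$, supported in $K$, such that, uniformly
on $M$,
\begin{align*}
S_s-S&=s(\dv_f\dv_fh-\tr h)+s^2S_2+O(|s|^3),\\
f_s-f&=\tfrac s2\tr h+s^2f_2+O(|s|^3).
\end{align*}
They satisfy
\begin{equation}\label{V2}
\int\Big(\frac12S_2+f_2\Big)dm=\frac18Q(h)+\frac14\int|\dv_fh|^2dm .
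\end{equation}
\end{lemma}

\begin{proof}
As $dm$ is fixed, $\partial_sf_s=\frac12\tr_{g_s}h$. The usual variation formulas
for $R$, $\Delta f$ and $|\nabla f|^2$ then give, for every $s$ and with respect
to $g_s$,
$$
\partial_sS_s=\dv_{f_s}\dv_{f_s}h-\langle h,\Ric_{g_s}+\nabla^2f_s\rangle .
$$
With (\ref{grs}) this proves the expansions. It also shows that
$$
\frac d{ds}\int\Big(\frac12S_s+f_s\Big)dm
=-\frac12\int\langle h,\Ric_{g_s}+\nabla^2f_s-g_s\rangle_{g_s}dm .
$$
The tensor $\Ric_{g_s}+\nabla^2f_s-g_s$ vanishes at $s=0$. By the variation
formulas for the Ricci tensor and the Hessian, its derivative there is
$-\frac12Lh+\operatorname{sym}\nabla\dv_fh$; compare \cite{CZhu}. So the second
derivative of $\int(\frac12S_s+f_s)dm$ at $s=0$ equals
$\frac14Q(h)+\frac12\int|\dv_fh|^2dm$, which is (\ref{V2}).
\end{proof}

\noindent{\bf Proof of Theorem \ref{second}.}
By (\ref{Wrho}),
\begin{align}\label{exp}
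\W(g_s,\rho,\sigma)-\nu_0={}&D(\rho,\sigma)
+\frac\sigma2\big(I_{g_s}(\rho)-I_g(\rho)\big)\nonumber\\
&+\int\Big(\frac\sigma2(S_s-S)+f_s-f\Big)\rho\,dm .
\end{align}
Taking $\rho=1$ and $\sigma=1$, and using Lemma \ref{taylor}, we get
\begin{equation}\label{upper}
\nu(g_s)\le\nu_0+s^2\Big(\frac18Q(h)+\frac14\int|\dv_fh|^2dm\Big)+O(|s|^3).
\end{equation}

For the lower bound we first show that almost minimizers for $g_s$ have small
$D$. In this proof $C_h$ denotes constants which may depend on $h$. Put
$$
I_K=\int_K\frac{|\nabla\rho|^2}{\rho}\,dm,\qquad
E=\int\big(|\nabla\log\rho-\nabla f|^2+R\big)\rho\,dm .
$$
As $M\ne\mathbb R^n$, the scalar curvature is positive. Hence
$I_K+\int_K\rho\,dm\le C_hE$. By (\ref{W}),
$$
\frac\sigma4E-\frac n2\log2=\W(g,\rho,\sigma)-\W(g,\rho,\sigma/2)\le D(\rho,\sigma).
$$
Combining these facts with (\ref{exp}), we obtain
\begin{equation}\label{rough}
\W(g_s,\rho,\sigma)-\nu_0\ge D(\rho,\sigma)-C_h|s|\big(D(\rho,\sigma)+1\big).
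\end{equation}
In particular $\nu(g_s)$ is finite for small $|s|$.

Let $s\to0$ along any sequence of nonzero numbers. For each $s$ choose
$\rho\in\mathcal A$ and $\sigma$ with $\W(g_s,\rho,\sigma)\le\nu(g_s)+|s|^3$.
By (\ref{upper}) and (\ref{rough}), $D=D(\rho,\sigma)\to0$. Proposition
\ref{stab} shows that $\sigma\to1$, that $\rho\to1$ in $L^1(dm)$, and that
eventually $(\sigma-1)^2+I_K\le C_0D$.

We now estimate the terms of (\ref{exp}). For small $|s|$,
$$
\frac\sigma2|I_{g_s}(\rho)-I_g(\rho)|\le C_h|s|I_K\le\frac D2 .
$$
By Lemma \ref{taylor}, the part of the last integral in (\ref{exp}) that is
linear in $s$ equals
$$
-\frac{s\sigma}2\int\langle\nabla\rho,\dv_fh\rangle\,dm
+\frac{s(1-\sigma)}2\int\rho\tr h\,dm .
$$
Set $a=\|\dv_fh\|_{L^2(dm)}+|\int\tr h\,dm|$. By the Cauchy--Schwarz inequality
and the convergence of $\rho$, this part has absolute value at most
$$
|s|(C_0D)^{1/2}(a+o(1))\le\frac D2+\frac{C_0}2s^2(a+o(1))^2 .
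$$
The remaining part of the integral is $s^2\int(\frac12S_2+f_2)dm+o(s^2)$, which
is at least $\frac18s^2Q(h)+o(s^2)$ by (\ref{V2}). Adding up,
$$
\nu(g_s)-\nu_0\ge s^2\Big(\frac18Q(h)-\frac{C_0}2a^2+o(1)\Big).
$$
This proves (\ref{main}). When $a=0$, the limit equals $\frac18Q(h)$ by
(\ref{upper}).

Finally let $M$ be linearly unstable, with eigentensor $h$ and eigenvalue
$\mu>0$. Integration by parts gives
$$
Q(\eta_\ell h)=\int\big(\mu\eta_\ell^2-|\nabla\eta_\ell|^2\big)|h|^2dm
\longrightarrow\mu\int|h|^2dm>0 .
$$
Also $\dv_f(\eta_\ell h)=h(\nabla\eta_\ell,\cdot)\to0$ in $L^2(dm)$, and
$\int\eta_\ell\tr h\,dm\to0$. Since $C_0$ is independent of the tensor, the right
side of (\ref{main}) is positive for $\eta_\ell h$ when $\ell$ is large. So $M$
is not entropy stable. \hfill\rule{.5em}{1em}

\section{Shrinkers with constant scalar curvature}

In this section $R$ is a positive constant. Write $Y=\nabla f$ and
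$\mathcal T=\nabla_Y\Ric$. By (\ref{id2}),
\begin{equation}\label{csc}
\Ric(Y)=0,\qquad \dv\Ric=0,\qquad |\Ric|^2=R .
\end{equation}

\begin{lemma}\label{T}
The tensor $\mathcal T$ satisfies $\tr\mathcal T=0$,
$\langle\mathcal T,\Ric\rangle=0$, $\mathcal T(Y)=0$ and $\dv\mathcal T=0$.
Consequently, for every smooth function $\phi$ of $F$,
$$
\dv_f(\phi\Ric)=0,\qquad \dv_f(\phi\,\mathcal T)=0 .
$$
\end{lemma}

\begin{proof}
The first two identities hold because $R$ and $|\Ric|^2$ are constant. Since
$\nabla_YY=Y-\Ric(Y)=Y$, differentiating $\Ric(Y)=0$ along $Y$ gives
$\mathcal T(Y)=0$. By (\ref{grs}) and (\ref{csc}),
$$
\nabla_i\mathcal T_{ij}=-R_{il}\nabla_lR_{ij}+Y_l\nabla_i\nabla_lR_{ij}.
$$
Commuting derivatives in the last term and using (\ref{csc}), we get
$$
Y_l\nabla_i\nabla_lR_{ij}=Y_l\big(R_{lm}R_{mj}-\Rm(\Ric)_{lj}\big)
=-\Rm(\Ric)_{lj}Y_l .
$$
Since $R_{il}\nabla_jR_{il}=0$, the other term is
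\begin{align*}
-R_{il}(\nabla_lR_{ij}-\nabla_jR_{il})
&=R_{il}(\nabla_l\nabla_j\nabla_if-\nabla_j\nabla_l\nabla_if)\\
&=\Rm(\Ric)_{lj}Y_l .
\end{align*}
Hence $\dv\mathcal T=0$. The last assertion follows because $\Ric$ and
$\mathcal T$ are divergence free and annihilate $Y$.
\end{proof}

A criterion similar to the next one, with the Lie derivative in place of the
covariant derivative, is used in the K\"ahler case \cite{Ho1,LOWZ}.

\begin{lemma}\label{T0}
If $\mathcal T\equiv0$, then $M$ is rigid.
\end{lemma}

\begin{proof}
The Ricci eigenvalues are constant along each integral curve of $Y$. As $f$ is
proper and bounded below, each such curve accumulates backwards at a critical
point of $f$. Differentiating $\Ric(Y)=0$ at a critical point gives
$\Ric-\Ric^2=0$ there. So all Ricci eigenvalues on $M$ are $0$ or $1$.

On any shrinker we have \cite[Lemma 2.5]{PW}
$$
\nabla_Y\Ric+\Ric-\Ric^2=R(\cdot,Y)Y+\tfrac12\nabla^2R .
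$$
Hence $R(\cdot,Y)Y=0$. A complete gradient soliton with constant scalar
curvature and $R(\cdot,Y)Y=0$ is rigid \cite[Theorem 1.2]{PW}.
\end{proof}

\begin{prop}\label{dest}
If $M$ is not rigid, there is a compactly supported $h$ with $\dv_fh=0$,
$\int\tr h\,dm=0$ and $Q(h)>0$.
\end{prop}

\begin{proof}
By Lemma \ref{T0} we can choose $\ell_1$ so that $k=\eta_{\ell_1}\mathcal T$
satisfies
$$
\gamma:=\int\langle\mathcal T,k\rangle\,dm>0 .
$$
For $\ell>2\ell_1$ put $\phi_\ell=\eta_\ell(F-c_\ell)$, where the constant
$c_\ell$ is chosen so that $\int\phi_\ell\,dm=0$. Then $c_\ell\to0$. We regard
$\phi_\ell$ as a function of $F$; its derivative $\phi_\ell'$ equals $1$ on the
support of $k$. From $L\Ric=2\Ric$ we get
$$
L(\phi_\ell\Ric)=(\Delta_f\phi_\ell+2\phi_\ell)\Ric+2\phi_\ell'\,\mathcal T .
$$
By Lemma \ref{T}, (\ref{csc}) and (\ref{id1}), it follows that
$$
Q(\phi_\ell\Ric)=R\int\big(2\phi_\ell^2-|\nabla\phi_\ell|^2\big)dm
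\longrightarrow R\int\big(2F^2-|\nabla F|^2\big)dm=0,
$$
and that $\int\langle L(\phi_\ell\Ric),k\rangle\,dm=2\gamma$.

Set $h=\phi_\ell\Ric+\delta k$. As $L$ is symmetric on compactly supported
tensors,
$$
Q(h)=Q(\phi_\ell\Ric)+4\delta\gamma+\delta^2Q(k).
$$
Fix $\delta>0$ with $4\delta\gamma+\delta^2Q(k)>0$, and then take $\ell$ large.
This makes $Q(h)>0$. By Lemma \ref{T}, $\dv_fh=0$ and $\tr h=R\phi_\ell$, which
has mean zero.
\end{proof}

\noindent{\bf Proof of Theorem \ref{rigid}.}
Write $M=M_0\times\mathbb R^k$ as in the introduction. The mixed components of
$\nabla^2f$ vanish by (\ref{grs}). So, after a translation of $\mathbb R^k$, we
have $f=f_0+|x|^2/2$, where $(M_0,g_0,f_0)$ is a point or a shrinker with constant
scalar curvature. If $M_0$ is a point or is rigid, then $M$ is rigid. Otherwise
$M_0$ has positive scalar curvature, and Proposition \ref{dest} provides a tensor
$h$ on $M_0$. Since $M_0$ does not split off a line, Theorem \ref{second} gives
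$$
\nu(g_0+sh)=\nu(g_0)+\tfrac18Q(h)s^2+o(s^2),\qquad Q(h)>0 .
$$
This is (ii). \hfill\rule{.5em}{1em}

\section{Singularities of closed Ricci flows}

\noindent{\bf Proof of Theorem \ref{closed}.}
As $M$ is not entropy stable, there are arbitrarily small compactly supported
tensors $h$ with
$$
2\varepsilon:=\nu(g+h)-\nu(g)>0 .
$$
By Perelman's monotonicity formula \cite{P}, $\W(g_i(s),u_s,2(t-s))$ is
nondecreasing in $s$. So it suffices to treat $s=0$. Put $u=u_0$ and
$\sigma=2t\le2A$.

Take $r\ge1$ so large that, for large $i$, the support of $\Phi_{i*}h$ lies in
$B_{g_i}(x_i,r)$. Let $\alpha_1=\cos\vartheta$ and $\alpha_2=\sin\vartheta$, where
$\vartheta$ is the piecewise linear function of $d_{g_i}(x_i,\cdot)$ that
increases from $0$ at distance $r$ to $\pi/2$ at distance $2r$. We apply Lemma
\ref{loc}, omitting any piece of zero mass. The mass of $u$ outside
$B_{g_i}(x_i,r)$ is at most $A/r^2$. Hence $a_2\le A/r^2$, and the last term in
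Lemma \ref{loc} has absolute value at most $C(A)/r^2$.

The piece $u^{(2)}$ is supported where $g_i=\lambda_i\bar g(t_i)$. Perelman's
monotonicity formula and scale invariance show that
$\W(g_i,u^{(2)},\sigma)$ is bounded below by the infimum of
$\W(\bar g(0),\cdot,\sigma/\lambda_i+2t_i)$. On a closed manifold this infimum is
bounded below on bounded sets of scales \cite{P}. Thus
$$
\W(g_i,u^{(2)},\sigma)\ge-C',
$$
with $C'$ independent of $r$ and of large $i$.

The piece $u^{(1)}$ is supported in $\overline B_{g_i}(x_i,2r)$. For fixed $r$,
this ball lies in the image under $\Phi_i$ of a fixed compact subset of $M$, on
which $\Phi_i^*g_i\to g+h$ smoothly. Pull back the measure $u^{(1)}dV_{g_i}$, and
let $\hat u$ be its density with respect to $g+h$. Comparing the terms of
(\ref{W}) and using $\sigma\le2A$, we find $\delta_i\to0$, independent of $u$ and
$\sigma$, such that
$$
\W(g_i,u^{(1)},\sigma)\ge\W\big(g+h,\hat u,(1-\delta_i)\sigma\big)-o(1)
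\ge\nu(g+h)-o(1).
$$

Since $-a_k\log a_k\ge0$, Lemma \ref{loc} now gives
$$
\W(g_i,u,\sigma)\ge\nu(g+h)-C''/r^2-o(1),
$$
where $C''$ is independent of $r$ and $i$. Choose $r$ with
$C''/r^2\le\varepsilon/2$, and then take $i$ large. We obtain
$\W(g_i,u,\sigma)\ge\nu(g)+\varepsilon$. \hfill\rule{.5em}{1em}

\begin{remark}
{\rm Proposition \ref{stab} also gives an entropy gap at infinity. On a shrinker
without a line factor, fix any ball $B$. Then there is $\varepsilon>0$ such that
$\W(g,u,\sigma)\ge\nu(g)+\varepsilon$ for all $\sigma>0$ and all test densities
$u$ which vanish on $B$. Indeed, a sequence violating this would converge to
$e^{-f}$ in $L^1$.}
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, {\it Analysis and geometry of
Markov diffusion operators}, Springer, 2014.
\bibitem{Ba} R. Bamler, {\it Entropy and heat kernel bounds on a Ricci flow
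background}, arXiv:2008.07093.
\bibitem{CHI} H.-D. Cao, R. Hamilton and T. Ilmanen, {\it Gaussian densities and
stability for some Ricci solitons}, arXiv:math/0404165.
\bibitem{CZhou} H.-D. Cao and D. Zhou, {\it On complete gradient shrinking Ricci
solitons}, J. Differential Geom. 85 (2010).
\bibitem{CZhu} H.-D. Cao and M. Zhu, {\it On second variation of Perelman's Ricci
shrinker entropy}, Math. Ann. 353 (2012).
\bibitem{CN} J. Carrillo and L. Ni, {\it Sharp logarithmic Sobolev inequalities
on gradient solitons and applications}, Comm. Anal. Geom. 17 (2009).
\bibitem{Ch} B.-L. Chen, {\it Strong uniqueness of the Ricci flow},
J. Differential Geom. 82 (2009).
\bibitem{CZ1} X. Cheng and D. Zhou, {\it Eigenvalues of the drifted Laplacian on
complete metric measure spaces}, Commun. Contemp. Math. 19 (2017).
\bibitem{CZ2} X. Cheng and D. Zhou, {\it Rigidity of four-dimensional gradient
shrinking Ricci solitons}, J. Reine Angew. Math. 802 (2023).
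\bibitem{CM} T. Colding and W. Minicozzi, {\it Generic mean curvature flow I;
generic singularities}, Ann. of Math. 175 (2012).
\bibitem{FG} M. Fern\'andez-L\'opez and E. Garc\'ia-R\'io, {\it Rigidity of
shrinking Ricci solitons}, Math. Z. 269 (2011).
\bibitem{FG2} M. Fern\'andez-L\'opez and E. Garc\'ia-R\'io, {\it On gradient
Ricci solitons with constant scalar curvature}, Proc. Amer. Math. Soc. 144 (2016).
\bibitem{Ho1} M. A. R. M. Hor\'acio, {\it Rigidity of nonsteady gradient
K\"ahler--Ricci solitons with constant scalar curvature}, arXiv:2609.29359.
\bibitem{Ho2} M. A. R. M. Hor\'acio, {\it Rigidity of shrinking Ricci solitons
with low-dimensional focal sets}, arXiv:2611.02740.
\bibitem{Ki} J. Kim, {\it Classification of gradient Ricci solitons with harmonic
Weyl curvature}, arXiv:2307.12243.
\bibitem{Kr} K. Kr\"oncke, {\it Stability and instability of Ricci solitons},
Calc. Var. Partial Differential Equations 53 (2015).
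\bibitem{Li} F. Li, {\it Rigidity of complete gradient steady Ricci solitons with
harmonic Weyl curvature}, arXiv:2101.12681.
\bibitem{LLO} F. Li, W. Li, J. Ou, Y. Qu, G. Wu and D. Zhou, {\it Rigidity of
constant-scalar-curvature Ricci shrinkers with totally geodesic focal set},
arXiv:2610.37151.
\bibitem{LOWZ} W. Li, J. Ou, G. Wu and D. Zhou, {\it K\"ahler--Ricci shrinkers
with constant scalar curvature are rigid}, arXiv:2609.36418.
\bibitem{LW} Y. Li and B. Wang, {\it Heat kernel on Ricci shrinkers}, Calc. Var.
Partial Differential Equations 59 (2020).
\bibitem{MS} O. Munteanu and N. Sesum, {\it On gradient Ricci solitons},
J. Geom. Anal. 23 (2013).
\bibitem{OT} S. Ohta and A. Takatsu, {\it Equality in the logarithmic Sobolev
inequality}, Manuscripta Math. 162 (2020).
\bibitem{P} G. Perelman, {\it The entropy formula for the Ricci flow and its
geometric applications}, arXiv:math/0211159.
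\bibitem{PW} P. Petersen and W. Wylie, {\it Rigidity of gradient Ricci solitons},
Pacific J. Math. 241 (2009).
\bibitem{PRS} S. Pigola, M. Rimoldi and A. Setti, {\it Remarks on non-compact
gradient Ricci solitons}, Math. Z. 268 (2011).
\bibitem{Ta} Y. Tashiro, {\it Complete Riemannian manifolds and some vector
fields}, Trans. Amer. Math. Soc. 117 (1965).
\end{thebibliography}

\end{document}
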